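# TeV higgsinos without extra fine-tuning in NMSSM with TeV scale mirage mediation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the next-to-minimal supersymmetric standard model (NMSSM) with TeV scale mirage mediation. Hagimoto et al. obtained $O(10)\%$ fine-tuning for a gaugino mass $M_0=1.5$ TeV, using a cancellation that allows $\mu\lesssim\sqrt{m_ZM_0}$. We determine all the modular weights for which such a cancellation occurs. They form a one-parameter family, with the known model at an end point. With a linear singlet term, the other members give $\mu=\frac12M_0\sin2\beta$, which grows linearly with $M_0$. Electroweak symmetry breaking then forces the singlet-doublet mixing to be small, without an approximate scale symmetry. For $M_0=2.8$ TeV and $\mu=1.15$ TeV, the fine-tuning measures of all the Higgs sector parameters are below 10. We prove that this vacuum is the global minimum of the Higgs potential, and we calculate the one-loop correction to the cancellation.

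## 1 Introduction

The LHC has found a 125 GeV Higgs boson with couplings close to those of the standard model (SM), but no superpartner. In simplified models the limits reach about 2.3 TeV for the gluino and 1.2 TeV for the stop (see [1] and references therein). These masses are hard to reconcile with the condition for electroweak (EW) symmetry breaking,

$$\frac{m_Z^2}{2}=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1}-\mu^2 .\tag{1.1}$$

The same condition is usually taken to require light higgsinos.

Mirage mediation combines modulus and anomaly mediation so that the renormalization group corrections cancel at one scale [2]. If that scale is near a TeV, the gluino and stops can be heavy with mild tuning [3,4]. The higgsinos must still be light in the minimal model (MSSM) [5,6]. For example, Ref. [5] finds a fine-tuning measure of about 290 for $|\mu|\simeq1.1$ TeV.

The scenario was extended to the NMSSM in Refs. [7,8,9]. With the modular weights $(c_{H_u},c_{H_d},c_S)=(0,1,0)$, the determinant of the doublet mass matrix is $\mu^4$ instead of $O(\mu^2M_0^2)$ [4,7]. Hagimoto et al. [9] concluded that $\mu$ can reach $\sqrt{m_ZM_0}$, about 500 GeV in their example. They attributed the small singlet-doublet mixing to approximate scale symmetries, which need $m_S^2,m_{H_u}^2\ll m_{H_d}^2$. Asano and Higaki [8] included dimensionful singlet terms and studied the weights $(0,1,0)$ and $(0,0,1)$.

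Other approaches to natural heavy higgsinos use a pseudo Nambu-Goldstone Higgs with low Landau poles [10], a non-holomorphic higgsino mass [11], or a strongly coupled hidden sector [12]. The condition for vanishing singlet-doublet mixing is also known [13], but Ref. [14] found that running from a high scale does not select it.

In this paper we remove both the square-root limit on $\mu$ and the need for small $m_S^2$ and $m_{H_u}^2$. We use only the NMSSM fields and standard soft terms. The weights that achieve this are

$$(c_{H_u},c_{H_d},c_S)=\big(p^2,\ (1-p)^2,\ 2p(1-p)\big),\qquad 0<p<1 .\tag{1.2}$$

The model of Ref. [9] is the limit $p=0$.

Sections 2 and 3 collect the soft terms and the Higgs potential. Section 4 derives the family (1.2) and its properties. Section 5 treats the spectrum and fine-tuning, and section 6 concludes. The appendices contain the one-loop calculation and the proof of vacuum stability. All our numbers follow by substitution in the formulas given.

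## 2 TeV-scale mirage mediation

Let $M_0$ be the modulus-mediated gaugino mass, and define

$$\alpha=\frac{m_{3/2}}{M_0\ln(M_{pl}/m_{3/2})},\qquad M_{\rm mir}=M_{GUT}\left(\frac{m_{3/2}}{M_{pl}}\right)^{\alpha/2}.\tag{2.1}$$

We take $\alpha=2$. For $M_0=2.8$ TeV this gives $m_{3/2}\simeq61M_0$ and $M_{\rm mir}\simeq1.4$ TeV.

We use the following one-loop result, eqs. (14)–(16) of Ref. [4]. Suppose that the weights satisfy $c_i+c_j+c_k=1$ for each large Yukawa coupling, and that $\sum_iY_ic_i=0$, where $Y_i$ is the hypercharge. Then at $Q=M_{\rm mir}$,

$$M_a=M_0,\qquad A_{ijk}=(c_i+c_j+c_k)M_0,\qquad m_i^2=c_iM_0^2,\tag{2.2}$$

$$16\pi^2\frac{dm_i^2}{d\ln Q^2}=-2\gamma_iM_0^2,\qquad 16\pi^2\frac{dA_{ijk}}{d\ln Q^2}=-(\gamma_i+\gamma_j+\gamma_k)M_0 .\tag{2.3}$$

In the NMSSM with small $\kappa$ and $\tan\beta$,

$$\gamma_{H_d}=\tfrac32g_2^2+\tfrac12g_1^2-\lambda^2,\qquad\gamma_{H_u}=\gamma_{H_d}-3y_t^2,\qquad\gamma_S=-2\lambda^2 .\tag{2.4}$$

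As in Ref. [9], $\alpha$ and the rational numbers $c_i$ are discrete data and are not varied. Higher-order and threshold effects correct (2.2). We allow deviations

$$|\delta m_i^2|\le m_\ell^2\equiv\frac{M_0^2}{8\pi^2},\qquad|\delta A|\le\frac{M_0}{8\pi^2}.\tag{2.5}$$

## 3 NMSSM with a singlet tadpole

The Higgs superpotential is

$$W=-\lambda SH_uH_d+\frac\kappa3S^3+\xi S ,\tag{3.1}$$

and the potential is

$$\begin{aligned}V={}&(m_{H_u}^2+\lambda^2|S|^2)|H_u|^2+(m_{H_d}^2+\lambda^2|S|^2)|H_d|^2+m_S^2|S|^2\\&+|\xi+\kappa S^2-\lambda H_uH_d|^2+V_D+\lambda_t|H_u|^4\\&+\Big(-\lambda A_\lambda SH_uH_d+\frac\kappa3A_\kappa S^3-t_SS+{\rm h.c.}\Big).\end{aligned}\tag{3.2}$$

All parameters are real. $V_D$ is the usual D-term potential, and $\lambda_t>0$ represents the top-stop correction to the quartic coupling. We assume that a symmetry forbids destabilizing Planck-scale tadpoles, as in Ref. [15].

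The linear term carries two powers of the chiral compensator. Therefore

$$t_S=2m_{3/2}\,\xi\,[1+O(M_0/m_{3/2})]\simeq121M_0\,\xi .\tag{3.3}$$

The large gravitino mass thus lets the tadpole induce a TeV singlet expectation value with a small singlet F-term.

We write $\langle H_u^0\rangle=vs_\beta$, $\langle H_d^0\rangle=vc_\beta$ and $\langle S\rangle=s$, where $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$. We also define

$$\mu=\lambda s,\qquad x=\kappa s,\qquad b=(A_\lambda+x)\mu+\lambda\xi,\qquad m_A^2=\frac{2b}{\sin2\beta}.$$

Then $V=V_S(s)+v^2F+v^4\Lambda$, where $V_S$ contains only the singlet and

$$\begin{aligned}F&=\mu^2+m_{H_u}^2s_\beta^2+m_{H_d}^2c_\beta^2-b\sin2\beta,\\\Lambda&=\frac{g^2}8\cos^22\beta+\frac{\lambda^2}4\sin^22\beta+\lambda_ts_\beta^4 ,\end{aligned}\tag{3.4}$$

with $g^2=g_1^2+g_2^2$. The derivative of $F$ along the singlet direction is

$$F_\mu=2\mu-(A_\lambda+2x)\sin2\beta .\tag{3.5}$$

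The stationary conditions are

$$\begin{aligned}m_{H_u}^2&=b\cot\beta-\mu^2-\lambda^2v^2c_\beta^2+\tfrac12m_Z^2\cos2\beta-2\lambda_tv^2s_\beta^2,\\m_{H_d}^2&=b\tan\beta-\mu^2-\lambda^2v^2s_\beta^2-\tfrac12m_Z^2\cos2\beta,\\t_S&=s\,(m_S^2+A_\kappa x+2x^2+2\kappa\xi)+\tfrac12\lambda v^2F_\mu .\end{aligned}\tag{3.6}$$

They imply

$$m_h^2\equiv4\Lambda v^2=-2F .\tag{3.7}$$

In the basis $(h,H,\sigma)=\sqrt2\,(\delta v,\,v\delta\beta,\,\delta s)$, the CP-even mass matrix has the elements

$$\begin{aligned}{\cal M}^2_{hh}&=m_h^2,&{\cal M}^2_{hH}&=v^2\partial_\beta\Lambda,\\{\cal M}^2_{HH}&=m_A^2+O(v^2),&{\cal M}^2_{h\sigma}&=\lambda vF_\mu,\\{\cal M}^2_{\sigma\sigma}&=m_S^2+2A_\kappa x+6x^2+2\kappa\xi+O(v^2),\quad&{\cal M}^2_{H\sigma}&=-\lambda v(A_\lambda+2x)\cos2\beta .\end{aligned}\tag{3.8}$$

## 4 TeV scale mirage mediation in NMSSM

### 4.1 Model

For arbitrary soft terms, define

$$\hat p=\frac12\left(1-\frac{m_{H_d}^2-m_{H_u}^2}{A_\lambda^2}\right),\qquad\hat q=1-\hat p,\qquad f_0=m_{H_u}^2-\hat p^2A_\lambda^2 .\tag{4.1}$$

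Expanding the squares verifies the identity

$$F=f_0+(\mu-A_\lambda s_\beta c_\beta)^2+A_\lambda^2(c_\beta^2-\hat p)^2-(x\mu+\lambda\xi)\sin2\beta .\tag{4.2}$$

A large $\lambda$ requires $c_{H_u}+c_{H_d}+c_S=1$. Eq. (2.2) then gives

$$A_\lambda=M_0,\qquad\hat p=c_{H_u}+\tfrac12c_S,\qquad f_0=\big(c_{H_u}c_{H_d}-\tfrac14c_S^2\big)M_0^2 .\tag{4.3}$$

We first neglect the small quantities $x$ and $\xi$. The mass squared of the lighter doublet is $f(\mu)=\min_\beta F$. A light Higgs that is insensitive to the higgsino mass requires

$$f=0,\qquad\partial f/\partial\mu^2=0 .\tag{4.4}$$

For $\mu>0$, the second condition gives $\mu=M_0s_\beta c_\beta$. Stationarity in $\beta$ then gives $c_\beta^2=\hat p$. Both squares in (4.2) vanish, so the first condition becomes $f_0=0$. Writing $p$ for this value of $\hat p$ and $q=1-p$, we obtain

$$c_{H_u}=p^2,\qquad c_{H_d}=q^2,\qquad c_S=2pq,\tag{4.5}$$

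$$\tan^2\beta=\frac qp,\qquad\mu=\sqrt{pq}\,M_0=\tfrac12M_0\sin2\beta .\tag{4.6}$$

Conversely, (4.2) shows that these values solve (4.4) for every $0<p<1$.

At $\mu=0$ we use the expansion

$$f=\min(m_{H_u}^2,m_{H_d}^2)+\mu^2\left(1-\frac{M_0^2}{|m_{H_d}^2-m_{H_u}^2|}\right)+\dots$$

It shows that (4.4) holds only for the end points $p=0,1$. Hence (4.5) is the complete solution.

We complete the model with $c_{t_L}=c_{t_R}=(1-p^2)/2$. The condition $\sum_iY_ic_i=0$ can be met by the fields with small Yukawa couplings. Our example is

$$p=\tfrac14:\qquad(c_{H_u},c_{H_d},c_S)=\big(\tfrac1{16},\tfrac9{16},\tfrac38\big)=\big(0,\tfrac12,\tfrac12\big)+\tfrac1{16}(1,1,-2).\tag{4.7}$$

Rational shifts of the weights in proportion to $U(1)$ charges arise from an anomalous $U(1)$ [1]. We take the weights as input and do not construct a compactification.

For $0<p<1$ the singlet has $m_S^2=2pqM_0^2>0$, and $s\simeq t_S/m_S^2$. Eq. (3.3) gives

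$$\lambda\xi\sin2\beta\simeq\frac{(2pq)^2M_0^2}{121}<0.17\,m_\ell^2 .\tag{4.8}$$

The effect of $\xi$ in (4.2) is therefore smaller than the ambiguity (2.5). We choose $\kappa$ small enough that $|x\mu|\lesssim m_\ell^2$ as well.

### 4.2 Higgsino mass

The two squares in (4.2) are the quadratic form, on $(c_\beta,s_\beta)$, of the matrix

$$\begin{pmatrix}\hat q^2A_\lambda^2+\mu^2&-A_\lambda\mu\\-A_\lambda\mu&\hat p^2A_\lambda^2+\mu^2\end{pmatrix}=D^2,\qquad D=\begin{pmatrix}\hat qA_\lambda&-\mu\\-\mu&\hat pA_\lambda\end{pmatrix}.\tag{4.9}$$

The determinant $\mu^4$ of Ref. [9] is thus replaced by $(\mu^2-pqM_0^2)^2$. The double zero has moved to $\mu=O(M_0)$. The symmetric case of this matrix, $p=1/2$, occurs in Scherk-Schwarz breaking [16]. The relation $\mu=A_\lambda s_\beta c_\beta$ is familiar for a light singlet [9,17].

We now restore all the small terms, and call the sum of the two squares $\epsilon^2$. By (3.7), every vacuum of the form considered in section 3 obeys

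$$\epsilon^2=-f_0+(x\mu+\lambda\xi)\sin2\beta-\tfrac12m_h^2 .\tag{4.10}$$

To first order in the deviations (2.5),

$$f_0=q\,\delta m_{H_u}^2+p\,\delta m_{H_d}^2-2pqM_0\,\delta A_\lambda .\tag{4.11}$$

Hence $\epsilon=O(m_\ell)$.

Let the eigenvalues of $D$ be $-y$ and $A_\lambda+y$, with $y\ge-A_\lambda/2$. The smaller eigenvalue of $D^2$ is $y^2$, so $y^2\le\epsilon^2$. Evaluating $\det D$ gives the exact relation

$$\mu^2=\hat p\hat qA_\lambda^2+A_\lambda y+y^2,\qquad|y|\le\epsilon .\tag{4.12}$$

For $p=1/4$, the range $|y|\le m_\ell$ corresponds to $0.30\le\mu/M_0\le0.56$. A negative $f_0$ of loop size therefore breaks the EW symmetry over a range of almost a factor of two in the tadpole.

The model of Ref. [9] cannot have this linear scaling. It has $t_S=\xi=0$ and small $m_S^2$ and $A_\kappa$, so the last equation of (3.6) gives $x=O(m_\ell)$. The condition $F<0$ requires

$$(m_{H_u}^2+\mu^2)(m_{H_d}^2+\mu^2)<(A_\lambda+x)^2\mu^2 .$$

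At leading order in $m_\ell/M_0$ this implies

$$\mu^2<M_0\Big(|x|+\sqrt{x^2+m_\ell^2}\Big)=O(M_0m_\ell)\qquad(p=0).\tag{4.13}$$

This is the square-root law, with $m_\ell$ in the role of the weak scale. For $p=0$ the ratio $\mu/M_0$ vanishes with the loop factor, whereas for $0<p<1$ it is fixed at tree level.

### 4.3 Singlet-doublet mixing

Let $K$ be the $(H,\sigma)$ block of (3.8), and define

$$(\theta_H,\theta_\sigma)=({\cal M}^2_{hH},{\cal M}^2_{h\sigma})K^{-1},\qquad\hat m^2=m_h^2-\theta_H{\cal M}^2_{hH}-\theta_\sigma{\cal M}^2_{h\sigma}.\tag{4.14}$$

Both eigenvalues of $K$ are $O(M_0^2)$. Up to relative corrections of order $m_h^2/M_0^2$, the light state is $h-\theta_HH-\theta_\sigma\sigma$ and its mass squared is $\hat m^2$.

Since $F_\mu=2(\mu-A_\lambda s_\beta c_\beta)-2x\sin2\beta$, we have the exact bound

$$|{\cal M}^2_{h\sigma}|\le2\lambda v\,(\epsilon+|x|).\tag{4.15}$$

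At leading order it gives

$$|\theta_\sigma|\lesssim\frac{\lambda v\,(\epsilon+|x|)}{pqM_0^2},\qquad\theta_H=O\!\left(\frac{v^2}{M_0^2}\right).\tag{4.16}$$

We have not imposed the alignment condition of Ref. [13]. It holds approximately because the EW symmetry would otherwise be unbroken.

This is stronger than ordinary decoupling. A generic heavy singlet has ${\cal M}^2_{h\sigma}\sim\lambda v\mu$ and lowers the Higgs mass squared by $O(\lambda^2v^2)$. Here the reduction is at most $O(\lambda^2v^2m_\ell^2/\mu^2)$.

### 4.4 Radiative correction and vacuum stability

The cancellation now involves three soft masses of order $M_0$, so its radiative stability must be checked. Define

$$J(z)=z\left(\ln\frac z{Q^2}-1\right),\qquad J[z,z']=\frac{J(z)-J(z')}{z-z'} .$$

At the point (4.5)–(4.6), with $\kappa=\xi=0$, Appendix A gives the one-loop correction to $f$:

$$\begin{aligned}16\pi^2\delta f={}&3y_t^2q\,\Big\{J(m_{\tilde t_L}^2)+J(m_{\tilde t_R}^2)+q^2M_0^2J[m_{\tilde t_L}^2,m_{\tilde t_R}^2]\Big\}\\&+\Big\{\lambda^2-\tfrac12g_1^2+3pq(g^2-2\lambda^2)\Big\}J(M_0^2)\\&+\lambda^2\Big\{J(2\mu^2)-2J(\mu^2)+(p^2+q^2)M_0^2J[M_0^2,2\mu^2]\Big\}\\&-(3g_2^2+g_1^2)\,\frac{(p^2+q^2)J(M_0^2)+pqJ(\mu^2)}{1-pq}\\&+\tfrac12g_1^2(q-p)\sum_{\rm sfermions}Y_iJ(m_i^2).\end{aligned}\tag{4.17}$$

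The derivative of the right-hand side with respect to $\ln Q^2$ is $-CM_0^2$, where

$$C=6y_t^2q^2+2\lambda^2(q-p)^2-(3g_2^2+g_1^2)(p^2+q^2).\tag{4.18}$$

Independently, (2.3) and (4.11) give

$$16\pi^2\frac{df_0}{d\ln Q^2}=-2\big(q^2\gamma_{H_u}+p^2\gamma_{H_d}-pq\gamma_S\big)M_0^2=+CM_0^2 .$$

The scale dependence cancels, which checks (4.17).

Take $p=1/4$, $y_t^2q=0.66$, $\lambda=0.58$, $g_2^2=0.40$ and $g_1^2=0.13$. At $Q=m_{\tilde t}$ the first four lines of (4.17) are $-1.86$, $-0.05$, $0.16$ and $0.36$ in units of $M_0^2$. We omit the last line, which has coefficient 0.03 and depends on the remaining weights. Then

$$f_0+\delta f\simeq-m_\ell^2\left[0.7+2.3\ln\frac{M_{\rm mir}}{m_{\tilde t}}\right].\tag{4.19}$$

For $M_{\rm mir}\simeq m_{\tilde t}$ this lies within (2.5) and has the sign that breaks the EW symmetry. The slope $C=2.3$ is smaller than its value 3.3 at $p=0$. Below we absorb this correction in the deviations (2.5).

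Appendix B gives three inequalities which guarantee that a solution of (3.6) is the global minimum of (3.2), including the charge- and CP-breaking directions. Large squark field values lie outside that statement. For them we rely on metastability, as Ref. [9] does.

## 5 Spectrum and phenomenological aspects

### 5.1 Higgs mass spectrum

We use the weights (4.7), with $v=174$ GeV, $m_h=125$ GeV and

$$M_0=2.8\ {\rm TeV},\qquad\tan\beta=1.8,\qquad\lambda=0.58,\qquad x=-40\ {\rm GeV},\qquad F_\mu=0 .\tag{5.1}$$

We keep $A_\lambda=M_0$, $A_\kappa=\frac98M_0$ and $m_S^2=\frac38M_0^2$. Eqs. (3.3)–(3.7) give

$$\mu=1155\ {\rm GeV},\qquad\kappa=-0.020,\qquad t_S=5.6\times10^9\ {\rm GeV}^3,\qquad\lambda\xi=9.6\times10^3\ {\rm GeV}^2,$$

$$\lambda_t=0.084,\qquad m_{H_u}^2=\tfrac1{16}M_0^2-0.56\,m_\ell^2,\qquad m_{H_d}^2=\tfrac9{16}M_0^2+0.05\,m_\ell^2 ,\tag{5.2}$$

where $m_\ell=315$ GeV. The deviations satisfy (2.5). They correspond to $f_0=-0.41m_\ell^2$, which (4.19) reproduces for $M_{\rm mir}\simeq1.7$ TeV, close to the value in section 2. The masses are listed in table 1.

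| gauginos | stops | heavy doublet | singlet scalar | singlet pseudoscalar | higgsinos | singlino |
|---|---|---|---|---|---|---|
| 2.8 | 1.9 | 2.7 | 1.6 | 1.8 | 1.15 | 0.072 |

*Table 1. Leading-order masses in TeV for (5.1).*

The radiative part of $m_h^2$ in this example is $4\lambda_tv^2s_\beta^4=(77\ {\rm GeV})^2$. The usual one-loop formula, with a running top mass of 150 GeV, gives roughly $(90\ {\rm GeV})^2$. We do not attempt a precision calculation, because the difference can be absorbed in $\lambda$. The range $(70\text{–}100\ {\rm GeV})^2$ corresponds to $\lambda=0.62\text{–}0.39$.

Ref. [14] evolves the point $(\lambda,\tan\beta)=(0.66,1.7)$ up to $M_{GUT}$. Our $\lambda$ and $y_t$ are both smaller, and one-loop running preserves this ordering. No Landau pole is therefore met below $M_{GUT}$.

### 5.2 Fine-tuning in the electroweak symmetry breaking

We use the measure $\Delta_a=\partial\ln m_Z^2/\partial\ln a$ [18]. Ref. [9] varies $\lambda$, $\kappa$ and the loop-sized parameters $m_{H_u}^2$, $m_S^2$ and $A_\kappa$. We vary the two couplings and the corresponding deviations. We also vary $\delta m_{H_d}^2$, $\delta A_\lambda$, $\xi$, $t_S$ and $M_0^2$.

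Let $j=\frac12\partial_a(\partial_vV,\ v^{-1}\partial_\beta V,\ \partial_sV)$. Differentiating the stationary conditions, as in Ref. [9], gives ${\cal M}^2(\delta v,v\delta\beta,\delta s)^T=-j\,\delta a$. Eliminating the heavy block yields the exact formula

$$\Delta_a=-\frac{2a}{\hat m^2}\left[\partial_a(F+2v^2\Lambda)-\frac{\theta_Hj_H+\theta_\sigma j_\sigma}{v}\right].\tag{5.3}$$

At leading order in the mixing it reduces to

$$\begin{aligned}\Delta_{\delta m_{H_u}^2}&=-\frac{2s_\beta^2\,\delta m_{H_u}^2}{m_h^2},&\Delta_{\delta m_{H_d}^2}&=-\frac{2c_\beta^2\,\delta m_{H_d}^2}{m_h^2},&\Delta_{\delta A_\lambda}&=\frac{2\mu\,\delta A_\lambda\sin2\beta}{m_h^2},\\\Delta_\kappa&=\frac{2x\mu\sin2\beta}{m_h^2},&\Delta_\xi&=\frac{2\lambda\xi\sin2\beta}{m_h^2},&\Delta_{t_S}&=-\frac{2\mu F_\mu}{m_h^2},\end{aligned}$$

$$\Delta_\lambda=\Delta_{t_S}-\Delta_\kappa+\Delta_\xi-\frac{2\lambda^2v^2\sin^22\beta}{m_h^2}.\tag{5.4}$$

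The deviations $\delta m_S^2$ and $\delta A_\kappa$ enter only through $j_\sigma$, so their measures are a loop factor below $\Delta_{t_S}$. Dimensional analysis fixes $\Delta_{M_0^2}$.

At $F_\mu=0$, every numerator in (5.4) is $O(m_\ell^2)$ or $O(v^2)$. No term of order $\mu^2$ remains. The tuning is set by $2s_\beta^2m_\ell^2/m_h^2$, which is already present for light higgsinos. Table 2 gives the values.

| $a$ | $\delta m_{H_u}^2$ | $\delta m_{H_d}^2$ | $\delta A_\lambda$ | $\lambda$ | $\kappa$ | $\xi$ | $t_S$ | $M_0^2$ |
|---|---|---|---|---|---|---|---|---|
| $\Delta_a$ | 5.5 | −0.15 | 0 | 5.1 | −5.0 | 1.0 | 0 | −5.4 |
| magnitude at the limit (2.5) | 9.7 | 3.0 | 4.5 | | | | | |

*Table 2. Fine-tuning measures for (5.1). The mixing terms in (5.3) change the entries by about 0.1 or less.*

The other two observables examined in Ref. [9] have measures of order one. This follows from $\mu\simeq\lambda t_S/m_S^2$ and $\tan2\beta\simeq-2b/(m_{H_d}^2-m_{H_u}^2)$.

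We compare with earlier models at the same $M_0$ and $\mu$. The MSSM at large $\tan\beta$ has $|\Delta_\mu|\simeq4\mu^2/m_h^2\simeq340$. In the model of Ref. [9], the singlet soft terms fix $x$, so $\mu\propto\lambda/\kappa$. Neglecting the mixing,

$$\Delta_\kappa\simeq\frac{4\mu^2}{m_h^2}\left[1-\frac{(M_0+x)^2}{M_0^2+2\mu^2+m_{H_u}^2}\right]\qquad(p=0).\tag{5.5}$$

Their choice $A_\kappa=-100$ GeV and the range (2.5) give $x\lesssim250$ GeV. We then estimate $\Delta_\kappa\gtrsim35$, against 5 here.

A derivative can understate the tuning at a stationary point, so we also consider finite changes. From (4.12), a shift $\delta\mu$ raises $f$ by $\sin^22\beta\,(\delta\mu)^2$. With the other parameters fixed, the EW symmetry stays broken for

$$\left|\frac{\delta\mu}\mu\right|\lesssim\frac{m_h}{\sqrt2\,\mu\sin2\beta}\simeq9\% .\tag{5.6}$$

The corresponding tolerance in the MSSM is $m_h^2/4\mu^2\simeq0.3\%$.

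If $m_Z$ is instead held fixed by adjusting $f_0$, all the measures stay below 10 for $-2\%\lesssim\delta\mu/\mu\lesssim4\%$. They grow to $O(100)$ at the edges of the range (4.12).

Like Ref. [9], we have held $M_{\rm mir}$ fixed. If it is counted as a free parameter, its measure is $2Cm_\ell^2/m_h^2$. This is about 30 here and about 40 for $p=0$.

### 5.3 Higgs couplings

The tree-level couplings of the light state, relative to the SM, are

$$\kappa_V\simeq1-\tfrac12\theta_\sigma^2,\qquad\kappa_t\simeq\kappa_V-\theta_H\cot\beta,\qquad\kappa_{b,\tau}\simeq\kappa_V+\theta_H\tan\beta .\tag{5.7}$$

For (5.1) we find $\theta_H\simeq3\times10^{-4}$ and $|\theta_\sigma|\simeq2\times10^{-5}$. Even for $\epsilon=m_\ell$, eq. (4.16) gives $\theta_\sigma^2<10^{-3}$. The deviations thus stay below a percent without adjusting the mixing. By contrast, Ref. [9] found deviations of up to 20% in the squared couplings.

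### 5.4 Dark matter

The lightest neutralino is mostly singlino, with mass

$$m_{\tilde S}\simeq\left|2x+\lambda^2v^2\,\frac{\mu\sin2\beta-2x}{\mu^2-4x^2}\right|=72\ {\rm GeV}.\tag{5.8}$$

We chose $x\ne0$ to close the decays of $h$ and $Z$ into singlinos.

The singlino coupling to $h$ is about 0.07. With the formula of Ref. [19], this gives a spin-independent cross section of a few times $10^{-45}\,{\rm cm}^2$, far above the LZ limit [20]. The singlino therefore cannot be the dark matter. It must be diluted, or decay through R-parity violation or to an axino. These options are discussed in Ref. [9].

## 6 Conclusion

We have classified the modular weights for which, at small $\kappa$, the light doublet mass vanishes and is stationary in $\mu^2$. They are $(p^2,(1-p)^2,2p(1-p))$. Away from the end points, the limit $\mu\lesssim\sqrt{m_ZM_0}$ is replaced by $\mu=\frac12M_0\sin2\beta$. The same identity that gives this cancellation bounds the singlet-doublet mixing. The tuning level that Ref. [9] obtained for $(M_0,\mu)\simeq(1.5,0.5)$ TeV is reached at $(2.8,1.15)$ TeV.

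The model has two costs. The singlet expectation value comes from a tadpole, whose size is an input, so the $Z_3$ explanation of the scale of $\mu$ is lost. The weights are also less simple than $(0,1,0)$, and deriving them from a compactification remains open. A precise Higgs mass calculation and a collider analysis are left for future work.

## A One-loop correction

We expand the Landau-gauge $\overline{\rm DR}'$ potential [21],

$$V_1=\frac1{64\pi^2}\,{\rm Str}\,M^4\left(\ln\frac{M^2}{Q^2}-\frac32\right),$$

to order $\phi^2$ in the background $H_u^0=\sqrt q\,\phi$, $H_d^0=\sqrt p\,\phi$. The coefficient of $\phi^2$ is $\delta f$. One-loop shifts of $\beta$ and $s$ do not contribute, because $F$ is stationary in both.

Second-order perturbation theory gives three types of contribution to $16\pi^2\delta f$:

- A complex scalar whose mass squared shifts by $a\phi^2$ gives $aJ(m^2)$.
- An off-diagonal entry $a\phi$ between two complex scalars gives $a^2J[m_1^2,m_2^2]$. For real scalars the result is halved.
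- An entry $a\phi$ between Weyl fermions with signed masses $m_1,m_2$ gives $-2a^2\,[m_1J(m_1^2)-m_2J(m_2^2)]/(m_1-m_2)$.

Each stop has the shift $y_t^2q$. The off-diagonal entry is $y_t\sqrt q\,X_t$, with $X_t=A_t-\mu\cot\beta=qM_0$. This gives the first line of (4.17).

The heavy doublet has mass $M_0$. The shifts of its charged and neutral components are

$$\tfrac14(g_2^2-g_1^2)+pq(g^2-2\lambda^2),\qquad\lambda^2-\tfrac14g^2+2pq(g^2-2\lambda^2).$$

Their sum gives the second line.

The singlet scalar has mass squared $2\mu^2$ and shift $\lambda^2$. Its entries with the heavy doublet have magnitudes $\lambda M_0|q-p|$ in the CP-even sector and $\lambda M_0$ in the CP-odd sector. Its entry with the light doublet vanishes. The higgsinos $(\tilde H_d\pm\tilde H_u)/\sqrt2$ have masses $\mp\mu$, and couple to the massless singlino with $a^2=\lambda^2(1\pm\sin2\beta)/2$. These terms give the third line.

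The same higgsinos couple to the bino with $a^2=g_1^2(1\mp\sin2\beta)/4$. The winos give the same contribution with $g_1^2\to3g_2^2$. In the convention of (2.2), the gaugino mass enters the real neutralino matrix as $-M_0$. Using $M_0\mu\sin2\beta=2\mu^2$, we obtain the fourth line.

Finally, the hypercharge D-term shifts each sfermion by $\frac12g_1^2(q-p)Y_i$, which gives the last line. In deriving (4.18) we used $\sum_{\rm sfermions}Y_ic_i=q-p$.

## B Global minimum of the Higgs potential

Consider a solution of (3.6) with energy $V_0$. Assume $k\equiv|\kappa/\lambda|<1$ and $\tilde m^2\equiv m_A^2-\lambda^2v^2>0$. Define

$$\Lambda_0=\min\left(\frac{\lambda^2}4,\frac{g_2^2}8\right),\qquad\frac1{\Lambda_1}=\frac4{\lambda_t}+\frac8{g^2},\qquad\bar\epsilon^2=-f_0+\lambda|\xi|+\frac{kA_\lambda^2}{4(1-k)},$$

$$m_*^2=m_S^2-2|\kappa\xi|-2|A_\kappa x|-\Big(2|x|+\tfrac13|A_\kappa|\Big)^2,\qquad r=\frac{(A_\lambda+3|x|)^2}{\tilde m^2}-1+k .$$

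We show that the solution is the global minimum of (3.2) if

$$\lambda^2F_\mu^2<2\Lambda_1m_*^2,\qquad\bar\epsilon^4\le2\Lambda_0m_*^2s^2,\qquad2\lambda^2\bar\epsilon^2r\le\Lambda_0m_*^2 .\tag{B.1}$$

Put $n_{u,d}=|H_{u,d}|^2$, $N=n_u+n_d$, $z=H_uH_d$ and $S=s+\eta$, with $\eta$ complex. Note that $|z|^2\le n_un_d$. The potential is $V=V_S+V_2+V_4$, where

$$\begin{aligned}V_2&=m_{H_u}^2n_u+m_{H_d}^2n_d+\lambda^2|S|^2N-2\lambda\,{\rm Re}\big[(A_\lambda S+\xi+\kappa S^{*2})z\big],\\V_4&=U+\tfrac12g_2^2(n_un_d-|z|^2),\\U&=\lambda^2|z|^2+\tfrac18g^2(n_u-n_d)^2+\lambda_tn_u^2 .\end{aligned}$$

We need four estimates.

1. The identity $N^2=(n_u-n_d)^2+4|z|^2+4(n_un_d-|z|^2)$ gives $V_4\ge\Lambda_0N^2$.
2. The Cauchy-Schwarz inequality applied to $N=2n_u-(n_u-n_d)$ gives $U\ge\Lambda_1N^2$, for arguments of either sign. In particular $\Lambda\ge\Lambda_1$.
3. Let $\rho=\lambda|S|$ and $\tan^2\beta'=n_u/n_d$. Eq. (4.2) gives $V_2/N\ge f_0-\lambda|\xi|+(\rho-A_\lambda s_{\beta'}c_{\beta'})^2-k\rho^2$. Minimizing over $\rho$ yields $V_2\ge-\bar\epsilon^2N$.
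4. The terms of $V_S(s+\eta)$ beyond first order are
$$m_S^2|\eta|^2+2(\kappa\xi+A_\kappa x)\,{\rm Re}\,\eta^2+\tfrac23\kappa A_\kappa\,{\rm Re}\,\eta^3+\kappa^2\big[(2s\,{\rm Re}\,\eta+|\eta|^2)^2+2s^2|\eta|^2\big].$$
The last bracket is at least $|\eta|^4-4s|\eta|^3$. Completing the square in $|\kappa\eta|$ and using (3.6), we get
$$V_S(s+\eta)-V_S(s)\ge m_*^2|\eta|^2-\lambda v^2F_\mu\,{\rm Re}\,\eta .$$

We first exclude distant configurations. Since $V_0=V_S(s)-\Lambda v^4$, these estimates and the first condition in (B.1) give

$$V-V_0\ge\tfrac12m_*^2|\eta|^2-\bar\epsilon^2N+\Lambda_0N^2 .$$

Any configuration with $V\le V_0$ therefore has $N\le\bar\epsilon^2/\Lambda_0$. By the second condition, it also has $|\eta|\le s$.

In that region we expand about the solution. Let $\Phi$ be the doublet orthogonal to the vacuum direction, so that

$$|\Phi|^2=c_\beta^2n_u+s_\beta^2n_d-\sin2\beta\,{\rm Re}\,z .$$

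The function $U$ is quadratic in $(n_u,n_d,z)$. By (3.6), its first-order variation combines with that of $V_2$ at $S=s$ to give $\tilde m^2|\Phi|^2$. Its second-order variation is at least $\Lambda_1(N-v^2)^2$.

Write $z=s_\beta c_\beta N+\zeta$ and $\omega=A_\lambda\eta+\kappa(2s\eta+\eta^2)^*$. Then

$$V_2(s+\eta)-V_2(s)\ge N\big[\lambda F_\mu\,{\rm Re}\,\eta+\lambda^2(1-k)|\eta|^2\big]-2\lambda|\omega||\zeta| ,$$

with $|\omega|\le(A_\lambda+3|x|)|\eta|$.

To bound $\zeta$, consider the vector $\mathbf n=(2\,{\rm Re}\,z,\,2\,{\rm Im}\,z,\,n_u-n_d)/N$. It has length at most one, and its vacuum value $\mathbf n_0$ has length one. Hence

$$\frac{4|\zeta|^2}{N^2}\le|\mathbf n-\mathbf n_0|^2\le2(1-\mathbf n\cdot\mathbf n_0)=\frac{4|\Phi|^2}N .$$

Completing the square in $|\Phi|$ now gives

$$V-V_0\ge(m_*^2-\lambda^2rN)|\eta|^2+\lambda F_\mu(N-v^2)\,{\rm Re}\,\eta+\Lambda_1(N-v^2)^2 .$$

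The third condition makes the first coefficient at least $m_*^2/2$. The first condition then makes the right-hand side non-negative, which proves the claim.

For the point (5.1) we have $F_\mu=0$, $s=1.99$ TeV, $m_*=1.19$ TeV, $\bar\epsilon=0.35$ TeV, $r=0.17$ and $\Lambda_0\simeq0.05$. The ratios of the left to the right sides of (B.1) are $0$, $0.03$ and $0.2$, so all three conditions hold.
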